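\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\area}{area}

\title{Stable-Matching Voronoi Diagrams:\\ Tight Combinatorial Complexity and a Faster Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{stable-matching Voronoi diagram} gives each of $n$ point sites in the plane a region of prescribed area, in such a way that no point and site would both obtain a closer partner by being matched to each other. Barequet, Eppstein, Goodrich, and Mamano proved that its worst-case complexity lies between $\Omega(n^2)$ and $O(n^{2+\varepsilon})$, and conjectured that the lower bound is the truth. We prove this conjecture, with no general-position assumption. More precisely, the diagram has $O(n+X)$ faces, edges, and vertices, where $X$ is the number of pairs of sites whose bounding disks intersect. We also construct the diagram in $O(n^2\log n)$ time plus an expected $O(n\log n)$ calls to the geometric primitive of Barequet et al., compared with their $O(n^3\log n)$ time and $O(n^2)$ calls. If the areas may be perturbed slightly, the primitive is not needed at all.
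\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Voronoi diagram} of a finite set of sites sends every point of the plane to its nearest site. With $n$ sites it has size $O(n)$ and can be built in $O(n\log n)$ time (e.g., see~\cite{BCKO}). It offers no control, however, over how much area each site receives.

The theory of \emph{stable matchings}, begun by Gale and Shapley~\cite{GS}, is a natural way to impose such quotas. Hoffman, Holroyd, and Peres~\cite{HHP} applied it to the matching of points with sites, where both sides prefer closer partners. Barequet, Eppstein, Goodrich, and Mamano~\cite{BEGM} studied the resulting subdivision as an object of computational geometry. We use their definition, writing $d(\cdot,\cdot)$ for Euclidean distance.

\begin{definition}\label{def:smvd}
Let $S$ be a set of $n$ distinct \emph{sites} in $\mathbb{R}^2$, each with an \emph{appetite} $A(s)>0$. Consider a subdivision of the plane into regions $C_s$ of area $A(s)$, for $s\in S$, and an unmatched region $C_\emptyset$. The regions have disjoint interiors, and each is the closure of its interior. Let $r_s=\max\{d(p,s)\mid p\in C_s\}$. The disk of radius $r_s$ about $s$ is the \emph{bounding disk} of $s$. A site $s$ and a point $p\notin C_s$ form a \emph{blocking pair} if $d(p,s)<r_s$ and either $p\in C_\emptyset$, or $p\in C_u$ for a site $u$ with $d(p,s)<d(p,u)$. The subdivision is the \emph{stable-matching Voronoi diagram} of $(S,A)$ if it has no blocking pair.
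\end{definition}

The diagram exists and is unique~\cite{HHP,BEGM}. It arises when disks grow from all the sites at a common rate, each site takes the free points that its disk reaches, and a disk stops once its site has enough area. A site may have to reach across the regions of sites that stopped earlier, so its region can have many components. This paper determines how complex the diagram can be, and shows how to construct it in time close to that bound.

\subsubsection*{Related Work}

The closest work is that of Barequet et al.~\cite{BEGM}. They describe the diagram as a lower envelope of truncated cones, and deduce an $O(n^{2+\varepsilon})$ bound on its complexity from the general theorem on envelopes of bivariate functions~\cite{HS,SA}. They give examples of complexity $\Omega(n^2)$ and conjecture an $O(n^2)$ upper bound. They also observe that the radii $r_s$ solve transcendental equations, isolate this difficulty in a geometric primitive, and construct the diagram in $O(n^3\log n)$ time plus $O(n^2)$ calls to the primitive. To our knowledge, neither upper bound has been improved since.

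Discrete versions of the problem have been studied in grids~\cite{EGM} and in road networks~\cite{EGKM}. Another family of diagrams restricts each site to a half-plane or a wedge with apex at the site. These also have quadratic worst-case complexity (see~\cite{FLWZ,FR}), but all their edges are straight.

We take from~\cite{BEGM} the idea of ordering the sites by radius and using the standard Voronoi diagrams of the suffixes of this order. Our charging of each edge to its highest point is in the spirit of Seidel's proof of the asymptotic upper bound theorem~\cite{Seidel}.

\subsubsection*{Our Contributions}

In Section~\ref{sec:geo}, we describe the diagram in terms of its radii alone and characterize its edges and vertices.

In Section~\ref{sec:bounds}, we prove that the diagram has $O(n+X)$ faces, edges, and vertices, where $X\le\binom n2$ counts the intersecting pairs of bounding disks (Theorem~\ref{thm:upper}). The worst-case complexity is therefore $\Theta(n^2)$, as conjectured. The proof does not use Davenport--Schinzel sequences. Its key step bounds only those points where a straight edge \emph{enters} a smaller disk as it moves away from its two sites. The points where edges leave disks are then paid for automatically.

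In Section~\ref{sec:algo}, we construct the diagram in $O(n^2\log n)$ time plus an expected $O(n\log n)$ calls to the primitive (Theorem~\ref{thm:alg}). Apart from these calls, this is within a logarithmic factor of optimal. We also give a version that uses only operations on a constant number of reals and returns the exact diagram for slightly smaller appetites (Theorem~\ref{thm:approx}).

All results concern Euclidean distance in the plane, and all allow degenerate inputs. Section~\ref{sec:conc} lists what remains open.

\section{The Geometry of Stable-Matching Voronoi Diagrams}\label{sec:geo}

It is convenient to forget the appetites and give each site $s$ an arbitrary radius $r_s>0$. Let $B_s$ be the closed disk of radius $r_s$ about $s$, and let $\Gamma_s$ be its boundary circle. Define
\[
O_s=\bigl\{p \bigm| d(p,s)<r_s \text{ and } d(p,u)>\min\{d(p,s),r_u\}\text{ for all sites } u\neq s\bigr\},
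\]
and let $O_\emptyset$ be the complement of the union of the disks. Thus, a point goes to the nearest site whose disk contains it. These $n+1$ sets are open and pairwise disjoint, and they contain every point that lies on no circle $\Gamma_s$ and on no perpendicular bisector of two sites. Their closures form the \emph{range diagram} $D(S,r)$. The next lemma restates the cone picture of~\cite{BEGM}.

\begin{lemma}\label{lem:range}
A stable-matching Voronoi diagram is the range diagram of the radii of its bounding disks. Conversely, every range diagram is the stable-matching Voronoi diagram for the appetites $\area(O_s)$.
\end{lemma}

\begin{proof}
Take a stable diagram with its radii. Clearly $O_\emptyset\subseteq C_\emptyset$. Suppose that $p\in O_s$ but $p\notin C_s$. If $p\in C_u$ for a site $u$, then $d(p,u)\le r_u$, so the definition of $O_s$ gives $d(p,u)>d(p,s)$. Otherwise $p\in C_\emptyset$. In both cases $s$ and $p$ are a blocking pair. Hence $O_s\subseteq C_s$. As the union of the open sets is dense, the regions are their closures.

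Conversely, consider a range diagram and a pair with $d(p,s)<r_s$. Then $p\notin\overline{O_\emptyset}$. If $p\in\overline{O_u}$ with $u\ne s$, then $d(p,s)\ge\min\{d(p,u),r_s\}$, so $d(p,s)\geq d(p,u)$. Thus the pair is not blocking.
\end{proof}

The boundaries of the regions form a plane graph, whose elements we define as follows.
\begin{itemize}
\item A \emph{vertex} is a point of the graph near which the graph is not a single piece of a line or circle.
\item An \emph{edge} is a component of the graph with its vertices removed. It is \emph{straight} or \emph{curved}, and it may be a full circle.
\item A \emph{face} is a component of the complement of the graph.
\end{itemize}
These conventions cover degenerate inputs, and never give fewer elements than those of~\cite{BEGM}.

For distinct sites $a,b$, let $E_{ab}$ be the set of points $p$ such that
\begin{equation}\label{eq:seg}
d(p,a)=d(p,b)<\min\{r_a,r_b\}
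\quad\text{and}\quad
d(p,u)>\min\{d(p,a),r_u\}\ \text{ for all } u\ne a,b.
\end{equation}
This set consists of finitely many bounded open intervals of the bisector of $a$ and $b$. We call them the \emph{segments} of the diagram. Near a point of $E_{ab}$, one side of the bisector belongs to $O_a$ and the other to $O_b$. In particular, a segment contains no vertex.

\begin{lemma}[Characterization of edges and vertices]\label{lem:char}
Every straight edge contains a segment, and every curved edge lies on some $\Gamma_s$. Every vertex is an endpoint of a segment or lies on two of the circles $\Gamma_s$.
\end{lemma}

\begin{proof}
The graph avoids the open sets, so it lies in the union of the circles and bisectors. All but finitely many points $x$ of a straight edge lie on no circle and on only one bisector line. For such an $x$, the nearest site whose disk contains $x$ is not unique. There cannot be three such sites, since they would give two different bisector lines through $x$. Hence $x$ lies in some $E_{ab}$. So a straight edge is a union of segments and finitely many points, and its endpoints are endpoints of segments.

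Now consider a vertex at which only curved edges end. Each edge has different regions on its two sides, so at least two arcs leave the vertex. If they were all on one circle, the point would not be a vertex.
\end{proof}

We need two more pieces of notation. The \emph{height} of a point $p$ is
\[
h(p)=\min\{d(p,u)\mid u\in S,\ d(p,u)<r_u\},
\]
with $h(p)=\infty$ if no site qualifies. We number the sites $s_1,\dots,s_n$ so that their radii satisfy $r_1\le\dots\le r_n$, breaking ties arbitrarily, and write $B_j,\Gamma_j$ for the disk and circle of $s_j$. Let $P_j$ be the closed cell of $s_j$ in the standard Voronoi diagram of $\{s_j,\dots,s_n\}$. It is a convex, possibly unbounded, polygon with fewer than $n$ sides.

\section{Combinatorial Complexity}\label{sec:bounds}

Fix a range diagram, and let $X$ be the number of unordered pairs of sites whose disks intersect.

\subsection{Upper Bound on the Number of Segments}

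Let $e$ be a segment of $E_{ab}$. The \emph{top} of $e$ is its endpoint $p$ that is farther from $a$, with ties broken arbitrarily. Put $\rho=d(p,a)=d(p,b)$. The points of the bisector at distance less than $\rho$ from $a$ form an open interval that contains $e$ and ends at $p$. Consequently, a point is the top of at most one segment of $E_{ab}$.

Passing to the limit in~\eqref{eq:seg} gives
\begin{equation}\label{eq:top}
\rho\le\min\{r_a,r_b\}
\quad\text{and}\quad
d(p,u)\ge\min\{\rho,r_u\}\ \text{ for all } u\ne a,b.
\end{equation}
Since $p\notin E_{ab}$, one of these inequalities is an equality. The \emph{type} of $e$ is the first of the following conditions that holds.
\begin{enumerate}
\item $\rho=\min\{r_a,r_b\}$.
\item Some site $u\neq a,b$ has $d(p,u)=\rho\le r_u$.
\item Some site $s$ has $d(p,s)=r_s<\rho$.
\end{enumerate}
For types 2 and 3 we have $\rho<\min\{r_a,r_b\}$, so~\eqref{eq:top} gives $\rho=h(p)$.

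\begin{lemma}\label{lem:type12}
There are at most $2X$ segments of type 1 and at most $3X$ segments of type 2.
\end{lemma}

\begin{proof}
If $E_{ab}$ is nonempty, then $B_a$ and $B_b$ intersect. At most two points of the bisector are at distance $\min\{r_a,r_b\}$ from $a$. This proves the first claim.

Let $p$ be the top of a segment of type 2, and let $\rho=h(p)$. Let $N$ be the set of sites $u$ with $d(p,u)=\rho\le r_u$, and let $m=|N|\ge3$. The standard Voronoi diagram of $N$ has $m$ edges, which are rays from $p$. By~\eqref{eq:seg}, every segment of type 2 with top $p$ lies on one of these rays. So there are at most $m\le3(m-2)$ such segments.

Let $s_j$ be one of the $m-2$ sites of $N$ with the smallest indices. Every later site has radius at least $\rho$, so by~\eqref{eq:top} it is at distance at least $\rho$ from $p$. Two later sites are at distance exactly $\rho$. Thus $p$ is a vertex of $P_j$, and $p\in B_j$.

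It remains to show that at most $X$ pairs $(p,j)$ have these two properties. The side of $P_j$ that follows $p$ counterclockwise lies on the bisector of $s_j$ and some $s_k$ with $k>j$. The pair $(j,k)$ determines $p$. Moreover, $d(p,s_k)=d(p,s_j)\le r_j\le r_k$, so $B_j$ and $B_k$ intersect.
\end{proof}

Type 3 involves three sites, and it is the heart of the problem. We show that each such top can be charged to only two of them.

\begin{lemma}\label{lem:type3}
There are at most $3X$ segments of type 3.
\end{lemma}

\begin{proof}
Let $e\subseteq E_{ab}$ have type 3 and top $p$, and choose a site $s$ with $d(p,s)=r_s<\rho$. The only sites $u$ with $d(p,u)=h(p)\le r_u$ are $a$ and $b$. Hence $p$ determines $e$, and it suffices to count tops. Note that $B_a$ and $B_b$ both intersect $B_s$ and are larger than it.

Points of $e$ close to $p$ are at distance more than $r_s$ from $a$, so by~\eqref{eq:seg} they lie outside $B_s$. The bisector of $a$ and $b$ meets the convex set $B_s$ in an interval that contains $p$. This interval therefore lies entirely on the side of $p$ opposite to $e$, and we obtain:
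\begin{equation}\label{eq:entry}
\text{every point of $\Gamma_s$ on the bisector is at distance at least $\rho$ from $a$ and $b$.}
\end{equation}

For a site $u\ne s$, let $m_u$ be the point of $\Gamma_s$ nearest to $u$. The distance from $u$ increases strictly along both half-circles from $m_u$ to its antipode. Hence each of the sets
\[
I_a=\{x\in\Gamma_s\mid d(x,a)<\rho\},\qquad I_b=\{x\in\Gamma_s\mid d(x,b)<\rho\}
\]
is either empty or an open arc that has $p$ as an endpoint and has midpoint $m_a$ or $m_b$, respectively. By~\eqref{eq:entry}, neither set meets the bisector. We consider two cases.

\begin{itemize}
\item \emph{The sets intersect, or one of them is empty.} If they intersect, then $I_a\cup I_b$ is connected, so it lies on one side of the bisector. In either event we can name $a$ and $b$ so that every $x\in I_b$ is strictly closer to $a$ than to $b$. Such an $x$ satisfies $d(x,a)<d(x,b)<\rho<r_a$, and therefore $x\notin\overline{O_b}$. On the other hand, $p\in\overline{O_b}$. Thus $p$ is a point of $\Gamma_s\cap\overline{O_b}$ at \emph{minimum} distance from $b$.

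At most two points of $\Gamma_s$ are at any given distance from $b$. So each pair $(s,b)$ with $r_s<r_b$ and $B_s\cap B_b\ne\emptyset$ accounts for at most two tops, for a total of at most $2X$.

\item \emph{The sets are nonempty and disjoint.} Then they leave $p$ in opposite directions. Let $J\subseteq I_a\cup\{p\}\cup I_b$ be the closed arc from $m_a$ through $p$ to $m_b$. Since $\rho<\min\{r_a,r_b\}$, every $x\in J\setminus\{p\}$ has $h(x)<\rho=h(p)$.

Let $k_s$ be the number of sites $u$ with $r_u>r_s$ and $B_u\cap B_s\neq\emptyset$. Their points $m_u$ cut $\Gamma_s$ into at most $k_s$ half-open arcs, and this partition depends only on $s$. The endpoints of $J$ are cut points and $p$ is interior to $J$, so the arc containing $p$ is a subset of $J$. Hence $p$ is the \emph{unique} maximum of $h$ on that arc. Each arc thus accounts for at most one top, for a total of at most $\sum_s k_s\le X$.\qedhere
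\end{itemize}
\end{proof}

\begin{corollary}\label{cor:segments}
A range diagram has at most $8X$ segments.
\end{corollary}

\subsection{Upper Bound on the Number of Faces, Edges, and Vertices}

\begin{theorem}\label{thm:upper}
Consider a stable-matching Voronoi diagram of $n$ point sites, or more generally a range diagram, in which $X$ pairs of disks intersect. It has at most $18X$ vertices, $n+28X$ edges, and $n+28X+1$ faces. In particular, its complexity is $O(n^2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:range}, it is enough to treat range diagrams. The segments have at most $16X$ endpoints, and at most $2X$ points lie on two circles. By Lemma~\ref{lem:char}, there are at most $18X$ vertices and at most $8X$ straight edges.

The number of curved edges on $\Gamma_s$ is at most one more than the number of vertices on $\Gamma_s$. Vertices that lie on two or more circles give at most $4X$ vertex--circle incidences, two for each ordered pair of intersecting disks. Vertices that lie on exactly one circle are endpoints of segments, and give at most $16X$ incidences. So there are at most $n+20X$ curved edges.

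Finally, deleting an edge reduces the number of faces by at most one, and deleting all edges leaves one face.
\end{proof}

\begin{corollary}
If no point lies in more than $k$ bounding disks, the diagram has complexity $O(kn)$.
\end{corollary}

\begin{proof}
This is a standard packing argument. A disk of radius at least $r_s$ that intersects $B_s$ contains a disk of radius $r_s$ lying within distance $3r_s$ of $s$. Comparing areas, there are at most $9k$ such disks. Hence $X\le9kn$.
\end{proof}

\subsection{Lower Bound}

Barequet et al.~\cite{BEGM} construct, for every large multiple $m$ of $4$, a set of $m$ sites with equal appetites whose diagram has $\Omega(m^2)$ faces, edges, and vertices. With Theorem~\ref{thm:upper}, this settles the worst case.

\begin{corollary}
The maximum number of faces, edges, or vertices of a stable-matching Voronoi diagram of $n$ point sites is $\Theta(n^2)$, whether or not the appetites are required to be equal.
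\end{corollary}

The dependence on $X$ is also optimal. For $m\le n$, place $\lfloor n/m\rfloor$ copies of their example far apart, and isolate the remaining sites. Then $X\le nm/2$, and the complexity is $\Omega(nm)$.

\section{Algorithm}\label{sec:algo}

Like the algorithm of~\cite{BEGM}, ours must measure regions bounded by line segments and circular arcs. We therefore work in the real RAM with square roots and inverse trigonometric functions. To solve for radii, we use the same primitive as they do.

\begin{definition}[Geometric primitive~\cite{BEGM}]\label{def:prim}
The input is a convex polygon $P$, a point $s\in P$, a number $A$, and a set of disks. The output is a radius $r$, if there is one, such that the points of $P$ that are outside the disks and within distance $r$ of $s$ have total area $A$.
\end{definition}

We simulate the growing disks in $O(n)$ rounds, each of which adds a part of the diagram of size $O(n)$. A heap tells us how far we can advance without exceeding this size. The main point of the analysis is that only $O(n^2)$ keys ever enter the heap.

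\paragraph{Preliminaries.}
We use the following standard tools. The Voronoi diagram of $n$ points and the boundary of a union of $n$ disks are plane graphs of size $O(n)$, computable in $O(n\log n)$ time~\cite{BCKO,KLPS,IIM}. A plane sweep builds the subdivision formed by a set of line segments and circular arcs in $O(M\log M)$ time, where $M$ is the size of the input plus the output~\cite{BO,BCKO}. Within the same time, the subdivision can be prepared for point location in $O(\log M)$ time per query~\cite{BCKO}.

The next lemma follows from the usual lifting of disks to half-spaces~\cite{Aur}.

\begin{lemma}\label{lem:lift}
Let $P$ be the whole plane or a closed convex polygon with $m$ sides, and take $n$ disks with distinct centers. Only $O(m+n)$ points of $P$ lie in the interior of no disk and on at least two of the following curves: the $n$ circles and the $m$ lines bounding $P$.
\end{lemma}

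\begin{proof}
Let $\Pi$ be the set of $(x,w)\in P\times\mathbb{R}$ such that $w\ge2\langle x,c\rangle-\|c\|^2+r^2$ for each of the disks, with center $c$ and radius $r$. This is a three-dimensional convex polyhedron with at most $m+n$ facets, so it has $O(m+n)$ edges. If $x$ is a point as in the statement, then $(x,\|x\|^2)$ belongs to $\Pi$ and lies on two distinct supporting planes. It therefore lies on a closed edge of $\Pi$. An edge meets the paraboloid $w=\|x\|^2$ at most twice.
\end{proof}

At any moment the algorithm has a current \emph{time} $t$ and a list of \emph{frozen} sites $s_1,\dots,s_i$, with final radii $r_1\le\dots\le r_i\le t$. We call $i$ the \emph{stage}. The other sites are \emph{active} and form the set $S_i$. Let $U_i=B_1\cup\dots\cup B_i$. Let $V_i$ be the standard Voronoi diagram of $S_i$, with closed cells $V_i(b)$, and let $h_i(p)$ be the distance from $p$ to $S_i$. Note that $V_{i-1}(s_i)$ is the polygon $P_i$ of Section~\ref{sec:geo}.

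A \emph{crossing} of stage $i$ is a point $p\in\partial U_i$ that has at least two nearest sites in $S_i$. Its \emph{key} is $h_i(p)$.

\paragraph{Incremental construction.}
Let $D_t$ be the range diagram in which frozen sites have their final radii and active sites have radius $t$. In $D_0$, all the sites have empty regions. For $t'\ge t$ and an active site $b$, put
\[
Q_b(t,t')=\{p\in V_i(b)\setminus U_i\mid t<d(p,b)<t'\}.
\]

\begin{lemma}\label{lem:grow}
Up to boundaries, $D_{t'}$ is obtained from $D_t$ by adding $Q_b(t,t')$ to the region of each active site $b$. The regions of frozen sites do not change.
\end{lemma}

\begin{proof}
If $d(p,s)<t$, then whether $p\in O_s$ does not depend on the values of the radii that are at least $t$. This covers the frozen sites, and the active sites within distance $t$. If $b$ is active and $t<d(p,b)<t'$, then $p\in O_b$ in $D_{t'}$ exactly when $d(p,u)>r_u$ for all frozen $u$ and $d(p,u)>d(p,b)$ for all other active $u$.
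\end{proof}

The algorithm maintains a \emph{remaining appetite} $R(b)\ge0$ for each active site, a collection of stored pieces, and a heap $H$, subject to two invariants.
\begin{itemize}
\item[(I1)] The stored pieces of each site tile its region in $D_t$. This region has area $A(s)$ for a frozen site $s$, and area $A(b)-R(b)$ for an active site $b$.
\item[(I2)] All keys in $H$ exceed $t$. Every crossing of the current stage whose key exceeds $t$ has its own entry in $H$. The heap may contain other, outdated entries.
\end{itemize}

\begin{lemma}\label{lem:slab}
Let $t'>t$, and suppose that fewer than $n$ keys of $H$ are smaller than $t'$. Then the sets $Q_b(t,t')$, for $b\in S_i$, have total complexity $O(n)$ and can be constructed in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be the unions of the disks of radius $t$ and $t'$, respectively, about the active sites. The boundaries of the sets $Q_b(t,t')$ lie in four plane graphs of size $O(n)$: the boundaries $\partial U_i$, $\partial W$, $\partial W'$, and the parts of the edges of $V_i$ on which $t\le h_i\le t'$. We count the points that are common to two of them.

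The graphs $\partial W$ and $\partial W'$ are disjoint. Each edge of $V_i$ has at most four points with $h_i\in\{t,t'\}$, and these include its intersections with $\partial W$ and $\partial W'$. Lemma~\ref{lem:lift}, applied to the frozen disks together with the disks of $W$, shows that $\partial U_i\cap\partial W$ has $O(n)$ points. The same holds for $W'$. Every remaining common point is a crossing with key strictly between $t$ and $t'$, and by~(I2) there are fewer than $n$ of those.

The overlay of the four graphs thus has size $O(n)$, and a plane sweep builds it in $O(n\log n)$ time. Each $Q_b(t,t')$ is, up to boundaries, a union of its faces. We label each face by locating one of its points in $V_i$ and $U_i$ and computing $h_i$ there.
\end{proof}

\paragraph{Finding the next bounding disk.}
Suppose that the sets $Q_b(t,t')$ have been constructed. For $\rho\in[t,t']$, let $\alpha_b(\rho)=\area(Q_b(t,\rho))$. This function is continuous and nondecreasing, and $\alpha_b(t)=0$. By Green's theorem,
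\[
\alpha_b(\rho)=\frac12\oint_{\partial Q_b(t,t')}\min\{d(x,b),\rho\}^2\,d\theta,
\]
where $\theta$ is the polar angle of $x$ about $b$. The circle of radius $\rho$ about $b$ cuts each boundary edge into at most three parts, and the integral over each part is given by areas of triangles and circular sectors. Hence $\alpha_b(\rho)$ can be evaluated in time linear in the complexity of $Q_b(t,t')$. We say that $b$ \emph{overflows} at $\rho$ if $\alpha_b(\rho)>R(b)$.

\begin{lemma}\label{lem:stop}
In $O(n)$ time we can test whether some site overflows at $t'$. If so, we can find a time $\tau\in[t,t')$ at which no site overflows and a site $b^*$ with $\alpha_{b^*}(\tau)=R(b^*)$. This takes $O(n)$ time plus at most $n$ calls to the primitive, each with input size $O(n)$. The expected number of calls is $O(\log n)$.
\end{lemma}

\begin{proof}
We use the familiar random-order scan for a minimum (e.g., see~\cite{Chan}). Start with $\tau=t'$ and visit the active sites in random order. When the visited site $b$ overflows at $\tau$, set $b^*=b$ and replace $\tau$ by a solution of $\alpha_b(\rho)=R(b)$.

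If $R(b)=0$, we use the solution $t$. Otherwise we call the primitive with the polygon $V_i(b)$, the point $b$, the number $R(b)$, and the disks $B_1,\dots,B_i$ together with the disk of radius $t$ about $b$. The area considered by the primitive is nondecreasing in the radius, vanishes up to radius $t$, and equals $\alpha_b$ on $[t,t']$. So a solution exists, and any solution is greater than $t$ and smaller than the old $\tau$. Since $\tau$ only decreases, no site overflows at its final value. Each $\alpha_b$ is evaluated once, which takes $O(n)$ time in total.

Let $\sigma_b$ be the largest $\rho\in[t,t']$ at which $b$ does not overflow. Once $b$ has been visited, $\tau\le\sigma_b$, and $b$ causes a call only if $\sigma_b<\tau$. Hence the $k$th site causes a call only if its value $\sigma_b$ is strictly smaller than those of all its predecessors. This has probability at most $1/k$.
\end{proof}

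\paragraph{Maintaining the heap.}
Suppose that $s_i$ has just been frozen, at time $t=r_i$. Let $Z_i$ be the set of crossings of stage $i$ that lie in $P_i$ and have key greater than $r_i$. We insert their keys into $H$.

\begin{lemma}\label{lem:heap}
This restores~(I2), and takes $O((n+|Z_i|)\log n)$ time.
\end{lemma}

\begin{proof}
Let $p\notin P_i$ be a crossing of stage $i$ with key greater than $r_i$. Then $d(p,s_i)>h_i(p)>r_i$. So $p\notin B_i$, and $p$ has the same nearest sites in $S_{i-1}$ as in $S_i$. Thus $p$ was already a crossing of stage $i-1$ with the same key, and it has an entry in $H$.

To compute $Z_i$, restrict each edge of $V_i$ to its points in $P_i$ with $h_i\ge r_i$. On an edge of the cell of $b$, these conditions read $d(p,s_i)\le d(p,b)$ and $d(p,b)\ge r_i$, so this takes constant time per edge. Then intersect the resulting $O(n)$ line segments with $\partial U_i$ by a plane sweep. The intersections are the points of $Z_i$ and at most $O(n)$ endpoints.
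\end{proof}

A single set $Z_i$ may be large, and many of its points may never appear in the diagram. The next lemma shows that the total is nevertheless small.

\begin{lemma}\label{lem:total}
$\sum_i|Z_i|=O(n^2)$.
\end{lemma}

\begin{proof}
We refer to the range diagram of the final radii. Let $p\in Z_i$, let $\rho=h_i(p)>r_i$, and let $j>i$ be the smallest index with $d(p,s_j)=\rho$. Some site after $s_j$ is also at distance $\rho$ from $p$, and none is closer. Hence $p\in\partial P_j$.

We have $d(p,s_i)\le\rho$, because $p\in P_i$, while $d(p,s_k)>\rho$ for $i<k<j$. So $i$ is the largest index $k<j$ with $d(p,s_k)\le d(p,s_j)$. It follows that $(p,j)$ determines $i$, and it suffices to count the pairs $(p,j)$. We consider two cases.

\begin{itemize}
\item $\rho\ge r_j$. For $i<k<j$ we have $d(p,s_k)>\rho\ge r_k$. Since $p\in\partial U_i$, the point $p$ lies in the interior of none of $B_1,\dots,B_{j-1}$, and on the boundary of one of them. It also lies on $\partial P_j$. By Lemma~\ref{lem:lift}, there are $O(n)$ such points for each $j$.

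\item $\rho<r_j$. The point $p$ is interior to none of $B_1,\dots,B_i$, and all later sites are at distance at least $\rho$. So $h(p)=\rho$, and $j$ is the smallest index $k$ with $d(p,s_k)=h(p)<r_k$. Thus $p$ determines $j$, and we need only count the points $p$.

There are $O(n^2)$ points on two circles. If $p$ has three or more nearest sites in $S_i$, then it is a vertex of $P_j$, and the polygons have $O(n^2)$ vertices in all. Otherwise, $p$ lies on exactly one circle $\Gamma_k$ with $k\le i$, and it has exactly two nearest sites $a,b\in S_i$. Both have radius at least $r_j>\rho$. On at least one side of $p$, the points of their bisector close to $p$ lie outside $B_k$, and those points satisfy~\eqref{eq:seg}. The point $p$ itself does not, because $d(p,s_k)=r_k<\rho$. So $p$ is an endpoint of a segment, and Corollary~\ref{cor:segments} bounds the number of such points by $O(n^2)$.\qedhere
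\end{itemize}
\end{proof}

\paragraph{Implementation and runtime analysis.}
Algorithm~\ref{alg:main} puts these steps together. We call each iteration of its loop a \emph{round}.

\begin{algorithm}[ht]
\caption{Construction of the diagram in rounds of linear size.}\label{alg:main}
\begin{algorithmic}
\State \textbf{Input:} the sites $S$ and their appetites $A$.
\State Set $i=0$, $t=0$, $T=\sqrt{\sum_s A(s)}$, $H=\emptyset$, and $R(b)=A(b)$ for all $b\in S$.
\While{$i<n$}
\State Let $t'$ be the $n$th smallest key of $H$ ($\infty$ if there is none), and set $t'=\min\{t',T\}$.
\State Construct $Q_b(t,t')$ for all active $b$ (Lemma~\ref{lem:slab}).
\State If some site overflows at $t'$, find $\tau$ and $b^*$ (Lemma~\ref{lem:stop}). Otherwise, set $\tau=t'$.
\State For all active $b$, construct and store $Q_b(t,\tau)$, and subtract its area from $R(b)$.
\State Set $t=\tau$, and delete from $H$ all keys that are at most $t$.
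\If{a site $b^*$ was found}
\State Set $i=i+1$, $s_i=b^*$, and $r_i=t$.
\State Insert the keys of $Z_i$ into $H$ (Lemma~\ref{lem:heap}).
\EndIf
\EndWhile
\State Merge the stored pieces and return the resulting subdivision.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
The stable-matching Voronoi diagram of $n$ point sites can be constructed in $O(n^2\log n)$ worst-case time, plus calls to the geometric primitive with input size $O(n)$. The number of calls is $O(n\log n)$ in expectation and $O(n^2)$ in the worst case.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:grow} and~\ref{lem:stop} show that~(I1) is preserved, and Lemma~\ref{lem:heap} does the same for~(I2). When all the sites are frozen, the pieces form a range diagram with the prescribed areas. By Lemma~\ref{lem:range}, this is the stable-matching Voronoi diagram.

We next count rounds. If $t'=T$, then the regions of the sites in $D_T$ cover a disk of area $\pi T^2>\sum_sA(s)$. No frozen site exceeds its appetite, so some active site overflows and the round freezes a site. It follows that $t<T$ throughout, and that a round which freezes no site has $t'<T$ and deletes at least $n$ keys. By Lemma~\ref{lem:total}, there are $O(n)$ such rounds. Exactly $n$ rounds freeze a site, and only these call the primitive. Lemma~\ref{lem:stop} now gives the bounds on the number of calls.

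We find the $n$th smallest key by $n$ extractions and reinsertions. With Lemmas~\ref{lem:slab} and~\ref{lem:stop}, a round therefore takes $O(n\log n)$ time, apart from the calls, the deletion of keys, and the handling of $Z_i$. The last two cost $O(n^2\log n)$ in total, by Lemmas~\ref{lem:heap} and~\ref{lem:total}.

The stored pieces have $O(n^2)$ edges in all. We merge them much as in~\cite{BEGM}. For each site, group the directed boundary edges of its pieces by supporting line or circle, sort their endpoints along it, and cancel the portions traversed in both directions. What remains is the boundary of the region of the site. Joining consecutive fragments and sweeping once more gives the subdivision, which has size $O(n^2)$ by Theorem~\ref{thm:upper}. This takes $O(n^2\log n)$ time.
\end{proof}

If the primitive is instead given the boundary of $Q_b(t,t')$, then all the calls in one round have total input size $O(n)$, whatever the order of the scan. In that form the algorithm is deterministic, and the total input size of \emph{all} its calls is $O(n^2)$.

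\subsection{Avoiding the Geometric Primitive}\label{sec:approx}

Barequet et al.~\cite{BEGM} ask for an algorithm whose primitives have inputs of constant size. We obtain one if the appetites may be perturbed. Errors do not accumulate from site to site, because by Lemma~\ref{lem:range} every choice of radii gives an exactly stable diagram.

\begin{theorem}\label{thm:approx}
Let $0<\varepsilon<1$, and let $\kappa$ be the ratio of the largest appetite to the smallest. In $O(n^2\log(n\kappa/\varepsilon))$ time, one can deterministically construct the exact stable-matching Voronoi diagram for some appetites $A'$ with $(1-\varepsilon)A(s)\le A'(s)\le A(s)$ for all $s$. The only real operations used are arithmetic, comparisons, square roots, and inverse trigonometric functions.
\end{theorem}

\begin{proof}
In a round where some site overflows at $t'$, replace Lemma~\ref{lem:stop} by bisection on the squared radius. Maintain an interval $[\rho_0^2,\rho_1^2]$, initially $[t^2,t'^2]$, such that no site overflows at $\rho_0$ and some site overflows at $\rho_1$. Each halving takes $O(n)$ time. Since $t'^2\le T^2\le n\max A$, after $O(\log(n\kappa/\varepsilon))$ halvings we have $\pi(\rho_1^2-\rho_0^2)\le\varepsilon\min A$.

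Take $\tau=\rho_0$, and let $b^*$ be a site that overflows at $\rho_1$. Then
\[
R(b^*)\ \ge\ \alpha_{b^*}(\rho_0)\ \ge\ \alpha_{b^*}(\rho_1)-\pi(\rho_1^2-\rho_0^2)\ >\ R(b^*)-\varepsilon A(b^*).
\]
So $b^*$ is frozen with area between $(1-\varepsilon)A(b^*)$ and $A(b^*)$. The analysis in Theorem~\ref{thm:alg} uses only that the radii are nondecreasing and that no frozen site exceeds its appetite, so it applies unchanged. The output is a range diagram, and Lemma~\ref{lem:range} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conc}

The worst-case complexity of a stable-matching Voronoi diagram of $n$ sites is $\Theta(n^2)$, which confirms the conjecture of Barequet, Eppstein, Goodrich, and Mamano. More precisely, the complexity is linear in the number of sites plus the number of intersecting pairs of bounding disks. The same count leads to a construction in $O(n^2\log n+n\log n\cdot f(n))$ expected time, where $f(n)$ is the cost of the geometric primitive.

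We have not shown that this running time is optimal. The size of the output gives only an $\Omega(n^2)$ lower bound, and closing the logarithmic gap remains open. So does the existence of an algorithm with constant-size primitives that meets the appetites exactly. Finally, Lemma~\ref{lem:type3} relies on bisectors being lines, and our results do not cover other distance functions or higher dimensions.

\end{document}
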